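# Crowdsourcing with Endogenous Entry: Tight Guarantees and Optimal Taxes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how a fixed expected budget should be divided among the ranks of a crowdsourcing contest when agents choose both whether to enter and what quality to produce, and the designer cares about the best contribution. Ghosh and McAfee showed that if the cost of quality is log-concave, then winner-take-all is the best contest with nonnegative rewards, and a small tax on entry improves on it. Their hypothesis excludes even an entry cost plus a quadratic effort cost, and their result on taxes is local.

We first show that for *every* cost function, winner-take-all obtains at least a fraction $0.7701\ldots$ of the value of any contest with nonnegative rewards, and we determine the exact worst-case fraction for each number of agents. When negative rewards are allowed, winner-take-all with a suitable entry tax obtains at least half of the optimum, which is also tight. We then prove that it is globally optimal to charge the largest permitted tax under an averaged form of log-concavity. Finally, when the *marginal* cost is log-concave, we find the shape of the optimal contest for every bound on the penalties; if there is no bound, all ranks other than the first and the last receive the same reward. Among smooth, strictly convex, superlinear effort costs, this shape is always optimal if and only if the marginal cost is log-concave.

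# 1 Introduction

The sponsor of a crowdsourcing contest pays for two things out of one budget. Agents must be compensated for showing up, since even a poor submission takes time, and they must be given a reason to work hard once they are there. Spreading the rewards across ranks attracts entrants, while concentrating them at the top makes each entrant compete harder. A sponsor who can charge fees or impose penalties has still more ways to trade one against the other. Which rewards produce the best winning submission?

Ghosh and McAfee [7] studied this question for identical agents with a cost $c(q)$ of producing quality $q$, where $c(0)>0$. Their main results on redistributing rewards assume that $c'/c$ is nonincreasing, *i.e.*, that $c$ is log-concave. Under this assumption, winner-take-all maximizes the expected best quality among monotone nonnegative contests with a given expected payout [7, Theorem 5.1], and a small entry tax that is added to the prize does better still [7, Theorem 5.2].

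Two questions remain. The first concerns the hypothesis. No cost of the form $c_0+q^\alpha$ with $c_0>0$ and $\alpha>1$ is log-concave, and the sponsor may not know the cost function at all. How much can winner-take-all lose when the cost is arbitrary? The second concerns taxes. Knowing that a small tax helps does not say how large the tax should be, or whether all losers should pay the same amount. What is the optimal contest once rewards may be negative?

**Our contributions.** We work in the model of [7], with $n$ agents and rewards bounded below by $-L$, where $0\le L\le\infty$.

We begin with arbitrary costs (§4). For $L=0$, we show that the probability that winner-take-all exceeds any given quality is at least $\gamma_n$ times the corresponding probability for any other contest with the same budget. The constant $\gamma_n$ is explicit, and for each $n$ it is the best possible even for the expected best quality. We have $\gamma_2=4/5$ and

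$$\inf_n\gamma_n=\gamma:=\min_{\xi>0}\frac{\xi}{(1+\xi)(1-e^{-\xi})}=0.7701\ldots.$$

For $L>0$, winner-take-all with a tax between $0$ and $L$ guarantees the fraction $1/2$. For convex costs, a uniform tax or subsidy guarantees $3/4$ of the expected best quality. Both constants are tight.

We next ask when a uniform tax is exactly optimal (§5). If $c+L$ satisfies an averaged form of log-concavity, the unique optimum is winner-take-all with the full tax $L$, and raising the tax further would be a strict improvement. The case $L=0$ contains both theorems of [7] and extends them to $c_0+q^\alpha$ for $1<\alpha\le2.8$.

Finally, we describe the optimum when a uniform tax need not suffice (§6). If $c'$ is log-concave, as it is for exponential costs and all convex power costs, every optimal contest has the form

$$(a_1,\;a,\ldots,a,\;b,\;-L,\ldots,-L).$$

For $L=\infty$ the last block is absent. We prove a converse showing that the hypothesis on $c'$ is the right one. For exponential costs, $L=\infty$ and $n\ge3$, the optimum gives a *positive* reward to every rank except the last, so the uniform tax suggested by the local analysis is never globally optimal in this case.

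**Related work.** Our model and its equilibrium are taken from [7], which is the closest earlier work. Without entry costs, contests among identical agents are analyzed by Barut and Kovenock [1] and by Fang, Noe and Strack [2]; the single-crossing comparisons we use are familiar from this literature. Golrezaei, Hajiaghayi and Shin [8] show that the shape $a_1\ge a_2=\cdots=a_{n-1}\ge a_n=0$ is optimal for a broad class of objectives, with power costs, no entry cost and nonnegative prizes. Their idea of combining a quasiconvex marginal value with the variation diminishing property of Bernstein polynomials also underlies our Theorem 6.1. Our setting differs in that participation, and hence the payout, depends on the rewards; we also allow penalties and identify the class of costs for which the shape is optimal.

The value of restricting entry goes back to Taylor [14] and Fullerton and McAfee [4]. Fu, Jiao and Lu [3] and Liu and Lu [9] study costly entry when the objective is total effort. For agents with private abilities, negative prizes are studied in [13, 11, 10]. In particular, Liu and Lu [10] find that total effort is maximized by one prize and at most one punishment, for the last rank. The use of large but rare penalties, which drives the tightness of our constants $1/2$ and $3/4$, is an idea of Mirrlees [12]. Ghosh and Kleinberg [6] prove that winner-take-all is a 3-approximation for the best quality in a different model, where agents choose participation but not quality. Approximation in crowdsourcing contests with private abilities is studied by Chawla, Hartline and Sivan [5].

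# 2 Model

There are $n\ge2$ agents, and we write $m=n-1$. An agent who stays out receives $0$. An agent who enters chooses a quality $q\ge0$ and pays $c(q)$. Throughout, a *cost* is a strictly increasing, continuously differentiable, unbounded function with $c_0:=c(0)>0$. We write $\varphi=c^{-1}$.

**Contests.** The entrant with the $k$th highest quality receives $a_k$, where $a_1\ge\cdots\ge a_n$ and $a_1>a_n$. Ties are broken at random, and rewards for unfilled ranks are not paid. Agents play the symmetric equilibrium. The *payout* is the expected sum of the rewards paid, and the *value* $Q$ is the expected best quality, counted as $0$ if nobody enters.

If $a_1\le c_0$, nobody enters. If $a_n>c_0$, lowering all rewards by $a_n-c_0$ saves money without changing the equilibrium [7, Theorem 3.2]. We therefore reserve the word *contest* for monotone rewards with $a_1>c_0\ge a_n$.

**Definition 2.1.** *For $B>0$ and $0\le L\le\infty$, let $\mathcal C(B,L)$ be the set of contests with payout $B$ and $a_n\ge-L$. A contest is optimal in $\mathcal C(B,L)$ if it maximizes $Q$ over this set.*

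Raising $a_1$ increases both the payout and the value, so nothing would be gained by allowing payouts below $B$.

**Definition 2.2.** *A contest is flat, with tax $t$, if its rewards are $(A-t,-t,\ldots,-t)$ for some prize $A$. A negative tax is a subsidy. Given $B$ and $t\ge0$, we write $\mathcal F_t$ for the flat contest with tax $t$ and payout $B$.*

The payout increases continuously from $0$ to $\infty$ as $A$ increases from $c_0+t$, so $\mathcal F_t$ is well defined. The winner-take-all contest is $\mathcal F_0$.

# 3 Equilibrium Analysis

An agent who is beaten by each rival independently with probability $x$ expects the reward

$$U(x)=\sum_{k=1}^n a_k\binom{m}{k-1}x^{k-1}(1-x)^{n-k}.$$

This function decreases strictly from $a_1$ to $a_n$ on $[0,1]$. We use the following form of the equilibrium construction of Ghosh and McAfee.

**Theorem 3.1** ([7, Theorem 3.2]). *A contest has a unique symmetric equilibrium. Let $p\in(0,1]$ solve $U(p)=c_0$. Each agent draws $x$ uniformly from $[0,1]$, enters if $x\le p$, and then produces quality $\varphi(U(x))$.*

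We write $y=(1-x)^m$ for the probability that an agent who draws $x$ has the smallest draw. For $u\ge c_0$, let $X(u)$ be the probability that a given agent spends more than $u$. Thus $X=U^{-1}$ on $[c_0,a_1]$ and $X=0$ beyond $a_1$. Let

$$T(u)=1-(1-X(u))^n$$

be the probability that some agent spends more than $u$. The payout and the value are

$$B=n\int_0^pU\,dx=n\Big(c_0p+\int_{c_0}^\infty X\,du\Big),\tag{1}$$

$$Q=n\int_0^p y\,\varphi(U)\,dx=\int_0^\infty T(c(q))\,dq.\tag{2}$$

Let $F_k(x)=\Pr(\mathrm{Bin}(m,x)\le k-1)$, so that $F_1=y$, $F_m=1-x^m$ and $F_n=1$. With $d_k=a_k-a_{k+1}\ge0$,

$$U=\sum_{k=1}^m d_kF_k+a_nF_n,\qquad -U'(x)=m\sum_{k=1}^m d_k\binom{m-1}{k-1}x^{k-1}(1-x)^{m-k}.\tag{3}$$

A flat contest has $U=Ay-t$. The following lemma records the restrictions on $U$ that we need.

**Lemma 3.1.** *For every contest:*

1. *$U$ is a concave increasing function of $y\in[0,1]$, equal to $a_n$ at $y=0$. It is affine in $y$ if the contest is flat, and strictly concave otherwise.*
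2. *$-U'(x)/x^{m-1}$ is nonincreasing in $x$.*
3. *If the contest is in $\mathcal C(B,L)$ with $L<\infty$, then $(U+L)/y$ is nondecreasing in $x$, and $a_1+L$ is at most the prize $A$ of $\mathcal F_L$.*

*Proof.* By (3),
$$\frac{dU}{dy}=\sum_{k=1}^m d_k\binom{m-1}{k-1}\Big(\frac{x}{1-x}\Big)^{k-1},$$
which gives the first part. Dividing (3) by $x^{m-1}$ gives the second. Since $U+L$ is concave in $y$ and nonnegative at $y=0$, the ratio $(U+L)/y$ is nonincreasing in $y$. In particular $U\ge(a_1+L)y-L$, so $a_1+L>A$ would make the payout (1) larger than that of $\mathcal F_L$. $\square$

**Proposition 3.1.** *An optimal contest in $\mathcal C(B,L)$ exists if $L<\infty$, or if $c(q)/q\to\infty$.*

*Proof.* Take a maximizing sequence. Since $Q\le\varphi(a_1)$, the reward $a_1$ stays bounded away from $c_0$. The quantities $p$, $B$ and $Q$ are continuous on the set of contests, so it suffices to show that the rewards are bounded. For $L<\infty$ this follows from Lemma 3.1. For $L=\infty$, note that for every $q_0>0$,

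$$Q\le n\int_0^p\varphi(U)\,dx\le np\,q_0+B\sup_{q\ge q_0}\frac{q}{c(q)}.\tag{4}$$

Hence $p$ stays bounded away from $0$. The inequality $B\ge nd_k\int_0^p(F_k(x)-F_k(p))\,dx$ then bounds each $d_k$, and $a_1>c_0\ge a_n$ bounds the rewards. $\square$

When $n$ is large, the last rank is almost never filled. A large penalty on it then acts like a minimum quality standard, because it affects only the agents who produce the very lowest qualities. We make this precise as follows.

**Definition 3.1.** *A limit contest with budget $B$ consists of $\mu>0$ and a function*
$$W(\tau)=b_0+b_1e^{-\tau}+b_2(1+\tau)e^{-\tau}$$
*on $[0,\mu]$ with $b_1,b_2\ge0$, $W(\mu)\ge c_0$ and $\int_0^\mu W=B$. Its value is $\int_0^\mu e^{-\tau}\varphi(W(\tau))\,d\tau$.*

**Lemma 3.2.** *For every limit contest with budget $B$ and positive value, there are contests in $\mathcal C(B,\infty)$, one for each large $n$, whose values converge to its value.*

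*Proof.* Put $p=\mu/n$ and $J=W(\mu)-c_0$, and let

$$U(x)=c_0+\sigma_n\Big[b_1\big(F_1(x)-F_1(p)\big)+b_2\big(F_2(x)-F_2(p)\big)+J\big(1-(x/p)^m\big)\Big].\tag{5}$$

Since $1-(x/p)^m=p^{-m}(F_m(x)-F_m(p))$, this defines a contest with entry probability $p$ for every $\sigma_n>0$. At $x=\tau/n$, the bracket converges boundedly to $W(\tau)-c_0$ on $[0,\mu)$. As $W\not\equiv c_0$, we can choose $\sigma_n\to1$ so that the payout is $B$. The claim follows from (2) by bounded convergence. $\square$

# 4 Arbitrary Costs

In this section we make no assumption on the shape of $c$. The functions $X$ and $T$ depend on the cost only through $c_0$, and we compare contests one level $u$ at a time.

**Nonnegative rewards.** For $x\in[0,1]$, let $\zeta(x)\in(0,1]$ be the unique solution of $\zeta^{-m}-\zeta=nx$, and define

$$\gamma_n=\inf_{0<x\le1}\frac{1-\zeta(x)^n}{1-(1-x)^n}.$$

We mark quantities belonging to $\mathcal F_0$ with a star. The next lemma is the main step.

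**Lemma 4.1.** *Every contest in $\mathcal C(B,0)$ satisfies $1-X^*(u)\le\zeta(X(u))$ for all $u\ge c_0$.*

*Proof.* Let $S(u)=n\int_0^{X(u)}U\,dx$ be the part of the payout that goes to agents who spend more than $u$. Let $A$ be the prize of $\mathcal F_0$. For $u\le A$ we have $z:=1-X^*(u)=(u/A)^{1/m}$, and

$$S^*(u)=A(1-z^n)=u(z^{-m}-z).\tag{6}$$

For $u\ge A$ the lemma is trivial, since $a_1\le A$. It therefore suffices to show that

$$\Gamma(u):=nuX(u)-S^*(u)\le0.$$

We have $\Gamma(c_0)=nc_0p-B<0$, and $\Gamma\le0$ on $[a_1,\infty)$. Suppose that $\Gamma$ has a positive maximum, attained at $u\in(c_0,a_1)$. Write $x=X(u)$ and $x^*=X^*(u)=1-z>0$. Since $S^*(u)\ge nux^*$, we have $x>x^*$.

We first bound the payout above level $u$. The condition $\Gamma'(u)=0$ reads $x+u/U'(x)+z/m=0$, so that $-U'(x)=mu/(mx+z)$. Integrating by parts and using part 2 of Lemma 3.1,

$$S(u)-nux=n\int_0^x\xi\,\big(-U'(\xi)\big)\,d\xi\ \ge\ -U'(x)\,x^2=\frac{mux^2}{mx+z}.\tag{7}$$

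Next we bound the payout below level $u$. By part 3 of Lemma 3.1, $U(\xi)\ge u\big(\frac{1-\xi}{1-x}\big)^m$ for $\xi\ge x$. Integrate this lower bound up to the point where it falls to $c_0$. With $\beta=1-(c_0/u)^{n/m}\in(0,1)$, we get

$$B-S(u)\ge\beta u(1-x),\qquad\text{whereas}\qquad B-S^*(u)=\beta u(1-x^*).$$

Therefore

$$S(u)-S^*(u)\le u(x-x^*).\tag{8}$$

Combining (7) and (8),

$$0<\frac{\Gamma(u)}u\le x-x^*-\frac{mx^2}{mx+z}=\frac{xz}{mx+z}-x^*,$$

and so $1/x^*>m/z+1/x\ge m+1/x$.

On the other hand, (6), (8) and $S(u)\ge nux$ give $mx\le z^{-m}-1$. By Bernoulli's inequality, $z^m\ge1-mx^*$. Hence $x\le x^*/z^m$, and

$$\frac1x\ge\frac{z^m}{x^*}\ge\frac1{x^*}-m.$$

This is a contradiction. $\square$

Before stating the theorem, we evaluate the constants.

**Proposition 4.1.** *We have $\gamma_2=4/5$, $\gamma_n\ge\gamma$ for all $n$, and $\gamma_n\to\gamma$.*

*Proof.* For $n=2$, the ratio defining $\gamma_n$ equals $4/(1+4\zeta^{-1}-\zeta^{-2})$. Its minimum is $4/5$, at $\zeta=1/2$ and $x=3/4$. For $x=\xi/n$ with $\xi$ fixed, the ratio tends to $\xi/((1+\xi)(1-e^{-\xi}))$, so $\limsup\gamma_n\le\gamma$.

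For the lower bound, put $\kappa=1/\gamma-1$. The definition of $\gamma$ says that

$$(1+\xi)e^{-\xi}\ge1-\kappa\xi\qquad\text{for all }\xi>0.\tag{9}$$

Taking $\xi=2$ shows that $\kappa>2/7$. Given $x$, put $\xi=\zeta(x)^{-n}-1$, so that $nx=\zeta\xi$. The desired inequality $1-(1-x)^n\le(1+\kappa)(1-\zeta^n)$ becomes

$$\Big(\frac{1-x}{\zeta}\Big)^n=\Big((1+\xi)^{1/n}-\frac\xi n\Big)^n\ge1-\kappa\xi .$$

This is clear if $\kappa\xi\ge1$. Otherwise it is equivalent to $f(\xi)\ge\xi$, where

$$f(\xi)=n\big[(1+\xi)^{1/n}-(1-\kappa\xi)^{1/n}\big]=\int_{\ln(1-\kappa\xi)}^{\ln(1+\xi)}e^{s/n}\,ds .$$

If $\xi\le5/2$, then $\ell:=\ln(1+\xi)\ge\xi/2$, by concavity and $\ln3.5>1.25$. By (9) and Jensen's inequality,

$$f(\xi)\ge\int_{\ell-\xi}^{\ell}e^{s/n}\,ds\ge\xi e^{(\ell-\xi/2)/n}\ge\xi.$$

If $5/2\le\xi<1/\kappa$, then $\kappa(1+\xi)\ge1$, so $(1+\xi)(1-\kappa\xi)\le1$. By the AM–GM inequality,

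$$f'(\xi)=(1+\xi)^{-m/n}+\kappa(1-\kappa\xi)^{-m/n}\ge2\sqrt\kappa>1.$$

So $f(\xi)\ge\xi$ holds on this range as well. $\square$

**Theorem 4.1.** *For every cost and every contest in $\mathcal C(B,0)$, we have $T^*(u)\ge\gamma_nT(u)$ for all $u\ge c_0$. Consequently,*

$$Q(\mathcal F_0)\ \ge\ \gamma_n\sup_{\mathcal C(B,0)}Q\ \ge\ 0.7701\sup_{\mathcal C(B,0)}Q.$$

*For each $n$, the constant $\gamma_n$ in this bound cannot be increased, even for costs of the form $1+q^\alpha$.*

*Proof.* Lemma 4.1 gives $T^*(u)\ge1-\zeta(X(u))^n\ge\gamma_nT(u)$, and the bound on $Q$ follows from (2).

For tightness, fix $x\in(0,1)$, and let $c(q)=1+q^\alpha$ and $B=nx$. For a fixed contest, $p$ and the payout do not depend on $\alpha$. Moreover $Q\to1-(1-p)^n$ as $\alpha\to\infty$, because $\varphi(u)=(u-1)^{1/\alpha}\to1$ for $u>1$. By (6) at $u=1$, the contest $\mathcal F_0$ has entry probability $1-\zeta(x)$.

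For $p<x$, consider the flat contest $U=1+d\,(y-(1-p)^m)$, with $d>0$ chosen to make the payout $B$. As $p\uparrow x$ we have $d\to0$, so its rewards are eventually nonnegative. The ratio of the two values can therefore be brought arbitrarily close to $(1-\zeta(x)^n)/(1-(1-x)^n)$. Now take the infimum over $x$. $\square$

**Negative rewards.** When penalties are allowed, we compare a contest with one whose expected reward is affine in $y$. Given a contest, put $y_0=(1-p)^m$ and $s=(y-y_0)/(1-y_0)$, so that $s$ runs from $1$ to $0$ as $x$ runs from $0$ to $p$. Below, $\Pr$ and $E$ refer to the smallest of the $n$ draws, conditioned on being at most $p$. Its density in $x$ is proportional to $y$. Its density in $s$ is therefore proportional to $y^{1/m}$, which is increasing in $s$.

**Lemma 4.2.** *Let $u_0\le c_0$, and let $\hat U=u_0+Ds$, with $D>0$ chosen so that $\int_0^p\hat U\,dx=\int_0^pU\,dx$. Then:*

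1. *$E\hat U\ge EU$.*
2. *$\Pr(\hat U>u)\ge\frac12\Pr(U>u)$ for all $u\ge c_0$.*
3. *If $u_0=c_0$, then $\hat U$ is the expected reward of a flat contest with the same entry probability and payout, and with tax at most $-a_n$.*

*Proof.* The difference $U-\hat U$ is concave in $y$, is nonnegative at $y_0$, and has integral zero. So it vanishes at some $y_1\in(y_0,1)$, is nonnegative on $[y_0,y_1]$, and is nonpositive on $[y_1,1]$. If it also vanishes at $y_0$, it is nonpositive at $y=0$, which proves part 3.

The sign pattern implies that $\int_0^p(\hat U-U)\,g(y)\,dx\ge0$ for every continuous nondecreasing $g$. The choice $g=y$ proves part 1. The choice $g=|ds/dx|$, a multiple of $y^{1-1/m}$, gives

$$\frac D2\ge\int_0^1(U-u_0)\,ds.$$

For part 2 we may assume $u<a_1$, so that $U>u$ exactly when $s>1-\sigma$, for some $\sigma\in(0,1]$. Since $U-u_0$ is concave and nonnegative, the last integral is at least $(u-u_0)(1+\sigma)/2$. Hence $\hat U>u$ whenever $s>1/(1+\sigma)$, and in particular whenever $s>1-\sigma/2$. The density of $s$ is increasing, so $\Pr(s>1-\sigma/2)\ge\frac12\Pr(s>1-\sigma)$. $\square$

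**Theorem 4.2.** *Let $0\le L\le\infty$, and consider a contest in $\mathcal C(B,L)$ with value $Q$.*

1. *There is a tax $t\in[0,L]$ such that, for every $q\ge0$, the best quality under $\mathcal F_t$ exceeds $q$ with probability at least $T(c(q))/2$. In particular, $Q(\mathcal F_t)\ge Q/2$.*
2. *If $c$ is convex, some flat contest in $\mathcal C(B,L)$ has value at least $3Q/4$.*

*For every $L>0$, neither constant can be replaced by a larger one independent of $n$, even if flat contests with arbitrary taxes and subsidies are allowed.*

*Proof.* Apply Lemma 4.2 with $u_0=c_0$ to obtain a flat contest $Ay-t$ with $t\le L$. If $t\ge0$, this proves part 1.

If $t<0$, choose $A'$ with $n\int_0^pA'y\,dx=B$. Then $A'>A$, so $A'y-(Ay-t)$ is increasing in $y$ and has integral zero. Hence $A'y_0<c_0$. The winner-take-all contest with prize $A'$ thus has entry probability below $p$ and pays at most $B$, so the prize of $\mathcal F_0$ is at least $A'$. Part 1 now follows, with tax $0$, from Lemma 4.2 applied to $\hat U=A'y$.

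For part 2, return to $u_0=c_0$. Put $\psi(v)=\varphi(c_0+v)$, $\hat V=\hat U-c_0$ and $\bar v=E\hat V$. The distribution function $G$ of $\hat V$ is convex on $[0,D]$, with $G(0)=0$. By Jensen's inequality, $G(\bar v)\le EG(\hat V)=1/2$, so

$$E(\bar v-\hat V)_+=\int_0^{\bar v}G\le\frac{\bar v\,G(\bar v)}2\le\frac{\bar v}4.$$

Since $\psi$ is concave and increasing with $\psi(0)=0$,

$$E\psi(\hat V)\ge\psi(\bar v)\,E\min(\hat V/\bar v,1)\ge\tfrac34\psi(\bar v)\ge\tfrac34\psi(EU-c_0)\ge\tfrac34E\psi(U-c_0).$$

The two contests have the same entry probability, so part 2 follows.

It remains to prove tightness. Let $B<c_0$. A flat contest with payout $B$ has $U=c_0+Ds$ and $y_0\ge1-mp\ge1-B/c_0$. Since $|dx/ds|$ varies by a factor of at most $1/y_0$, (1) and (2) give

$$\frac QB\le\frac{\Lambda}{1-B/c_0},\qquad\text{where}\quad\Lambda=\sup_{D>0}\frac{\int_0^1\psi(Ds)\,ds}{c_0+D/2}.$$

On the other hand, for $u>c_0$ the limit contest $W\equiv u$ has value $(1-e^{-B/u})\varphi(u)$. By Lemma 3.2, taking $B$ small and then $n$ large gives contests with $Q/B$ arbitrarily close to $\varphi(u)/u$.

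We specify the cost through $c_0$ and a smooth unbounded $\psi$ with $\psi(0)=0$ and $\psi'>0$.

- For part 1, take $c_0=\varepsilon$, $\psi(v)\le\mathbf 1_{v\ge1}+\varepsilon v$ and $\psi(1+\varepsilon)\ge1$. Then $\Lambda\le\sup_{D\ge1}2(D-1)/D^2+\varepsilon=\frac12+\varepsilon$, while $\varphi(u)/u\ge1/(1+2\varepsilon)$ at $u=1+2\varepsilon$.
- For part 2, take $c_0=2$ and $\psi$ concave, with $\psi(v)\le\min(v,1)+\varepsilon v$ and $\psi(1)\ge1-\varepsilon$. For the function $\min(v,1)$, the ratio defining $\Lambda$ is $D/(4+D)$ when $D\le1$, and $(2D-1)/(D(4+D))$ when $D\ge1$. Both are at most $1/4$. So $\Lambda\le\frac14+\varepsilon$, while $\varphi(3)/3\ge(1-\varepsilon)/3$.

Finally, multiplying the cost, the budget and all rewards by a small constant brings the penalty within $L$ and changes no value. $\square$

# 5 Taxing Entry

Theorem 4.1 shows that exact optimality of winner-take-all requires some hypothesis. We now show that log-concavity is needed only on average, and that the same argument gives the global optimum when taxes are bounded.

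Fix $L<\infty$, and write $\theta=1/m$ and $\hat c=c+L$. Define

$$M(q)=\int_0^q\hat c^{\,1+\theta},\qquad N(q)=c_0\,\hat c(0)^\theta+\int_0^q\hat c^{\,\theta}c',\qquad R(q)=\frac{M(q)}{N(q)}.$$

The function $R$ is a weighted running average of $\hat c/c'$, in which the entry cost contributes some weight at the value zero. Log-concavity of $\hat c$ says that $\hat c/c'$ is nondecreasing. We ask this only of $R$.

For a continuous function $r$ on $[0,\bar q]$, put $K(q)=N(0)r(0)+\int_0^qrN'$. If $K(\bar q)=0$, then $M=RN$ and $R(0)=0$ give, on integrating by parts,

$$\int_0^{\bar q}rM'=\int_0^{\bar q}(rN-K)\,R'.\tag{10}$$

**Theorem 5.1.** *Let $\bar q$ be the highest quality produced under $\mathcal F_L$, and suppose that $R$ is nondecreasing on $[0,\bar q]$. Then $\mathcal F_L$ is the unique optimal contest in $\mathcal C(B,L)$. Moreover, $\frac{d}{dt}Q(\mathcal F_t)>0$ at $t=L$.*

*Proof.* Take a contest in $\mathcal C(B,L)$ and let $H(q)=1-X(c(q))$. For $\mathcal F_L$, with prize $A=\hat c(\bar q)$, this function is $H_L=(\hat c/A)^\theta$ on $[0,\bar q]$. By Lemma 3.1, both functions equal $1$ beyond $\bar q$. Let

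$$r=\frac{H-H_L}{\hat c^{\,\theta}}=\frac{H}{\hat c^{\,\theta}}-A^{-\theta}.$$

By (1), equality of the two payouts says exactly that $K(\bar q)=0$.

We claim that $rN\ge K$ on $[0,\bar q]$. On $[0,\varphi(a_1)]$ we have $H^m/\hat c=y/(U+L)$, evaluated at $x=X(c(q))$. By Lemma 3.1, $r$ is nondecreasing there, which gives the claim on this interval. On $[\varphi(a_1),\bar q]$ we have $H=1$, so $r\ge0$ and $K(q)=-\int_q^{\bar q}rN'\le0$. This proves the claim.

By (2), convexity of the $n$th power, and (10),

$$Q(\mathcal F_L)-Q=\int_0^{\bar q}(H^n-H_L^n)\ \ge\ n\int_0^{\bar q}H_L^m(H-H_L)=\frac nA\int_0^{\bar q}rM'\ \ge\ 0.$$

The first inequality is strict unless $H=H_L$, in which case the two polynomials $U$, and hence the rewards, coincide.

For the last statement, let $A(t)$ be the prize of $\mathcal F_t$. It is differentiable by the implicit function theorem. On $[0,\bar q)$, the derivative of $H_t=((c+t)/A(t))^\theta$ at $t=L$ is $\hat c^{\,\theta}r$, where now

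$$r=\theta A^{-\theta}\Big(\frac1{\hat c}-\frac{A'(L)}A\Big).$$

Differentiating (1) gives $K(\bar q)=0$. This $r$ is strictly decreasing, so $K>rN$ for $q>0$. Since $R$ is not constant, (2) and (10) give

$$\frac{d}{dt}Q(\mathcal F_t)\Big|_{t=L}=-\frac nA\int_0^{\bar q}rM'=\frac nA\int_0^{\bar q}(K-rN)R'>0.\qquad\square$$

**Corollary 5.1.** *The conclusions of Theorem 5.1 hold for all $n$ and $B$ in each of the following cases.*

1. *$c+L$ is log-concave. In particular, they hold for every finite $L$ if $c$ is concave.*
2. *$L=0$ and $c(q)=c_0+q^\alpha$ with $1<\alpha\le2.8$.*

*Proof.* In both cases $c'>0$ on $(0,\infty)$. Put $\rho=\hat c/c'$, so that $M'=\rho N'$ and $R'$ has the sign of $\Phi=\rho N-M$. In the first case $\rho$ is nondecreasing, so $M\le\rho N$.

In the second case, we may rescale so that $c_0=1$. Since $\Phi'=\rho'N$, the function $\Phi$ is smallest at the minimizer $q_1$ of $\rho$, which is given by $q_1^\alpha=\alpha-1$. There

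$$\Phi(q_1)=\rho(q_1)-\int_0^{q_1}c^\theta\,\big(c-\rho(q_1)c'\big).$$

The integrand is nonnegative and $c\ge1$, so it suffices to treat $\theta=1$. In that case, with $\omega=q^\alpha$,

$$c'\Phi=(1+\omega)\Big(1+\omega+\frac{\omega^2}2\Big)-\alpha\omega\Big(1+\frac{2\omega}{\alpha+1}+\frac{\omega^2}{2\alpha+1}\Big).$$

For fixed $\omega$ this is decreasing in $\alpha$, so it suffices to show that it is positive for all $\omega$ when $\alpha=2.8$. For that exponent we need only check the minimizer of $\Phi$, which is $\omega=1.8$. There the first term is $12.376$ and the second is less than $12.29$. $\square$

The first case with $L=0$ recovers Theorems 5.1 and 5.2 of [7]. For linear or concave costs, the corollary shows that the value is strictly increasing in the tax over the whole range $t\ge0$.

# 6 Optimal Allocation of Rewards

For convex costs, Theorem 4.2 shows that flat contests can lose a quarter of the value. We now determine what replaces them. We assume that $c'>0$ on $(0,\infty)$, and write

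$$h(u)=c'(\varphi(u)),\qquad w(x)=\frac{y}{h(U(x))}\quad(0\le x<p).$$

By (2), $w(x)$ is the marginal value of money paid to an agent who draws $x$. We need two lemmas: one on the shape of $w$, and one that supplies a way of moving money toward the places where $w$ is large.

**Lemma 6.1.** *If $c'$ is log-concave, then $h$ is concave, and every sublevel set of $w$ is an interval. If in addition the contest is not flat, then $w$ is not constant.*

*Proof.* The function $h$ is locally Lipschitz on $(c_0,\infty)$, and almost everywhere $h'(u)=(\ln c')'(\varphi(u))$, which is nonincreasing. So $h$ is concave. By Lemma 3.1, $y$ is a convex function of $u=U(x)$, and it is strictly convex unless the contest is flat. The same is then true of $y-\lambda h(u)$ for every $\lambda>0$. Since $w-\lambda$ has the sign of this function, both claims follow. $\square$

**Lemma 6.2.** *Let $1<i<j<k\le n$, $0<p\le1$ and $x_0\in[0,p]$. There is a nonzero polynomial*

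$$\delta=e_1F_1-e_iF_i+e_jF_j-e_kF_k,\qquad e_1,e_i,e_j,e_k\ge0,$$

*such that $\Delta(x)=\int_0^x\delta$ satisfies $\Delta(p)=\delta(p)=0$, $\Delta\ge0$ on $[0,x_0]$, and $\Delta\le0$ on $[x_0,p]$.*

*Proof.* First let $0<x_0<p<1$. The functions $F_1,F_i,F_j,F_k$ are linearly independent, so their span contains a nonzero $\delta$ with $\Delta(x_0)=\Delta(p)=\delta(p)=0$. By Rolle's theorem, $\delta$ has a zero in $(0,x_0)$ and a zero in $(x_0,p)$, in addition to the zero at $p$.

Write
$$\frac{\delta(x)}{(1-x)^m}=\sum_{l=1}^n\beta_l\binom m{l-1}\Big(\frac x{1-x}\Big)^{l-1}.$$
The sequence $\beta_l$ is constant on each of the four blocks $\{1\}$, $(1,i]$, $(i,j]$, $(j,k]$, and is zero afterwards. By Descartes' rule of signs, the four block values alternate strictly in sign, and the three zeros are simple and are the only zeros of $\delta$ in $(0,1)$.

Normalize so that $\beta_1>0$. The coefficient of $F_l$ is $\beta_l-\beta_{l+1}$, with $\beta_{n+1}=0$, so the coefficients have the stated signs. The signs of $\delta$ on $(0,p)$ are $+,-,+$, which gives the stated signs of $\Delta$.

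The remaining cases of $(x_0,p)$ follow by normalizing the coefficients so that $e_1+e_i+e_j+e_k=1$ and passing to a limit. $\square$

**Theorem 6.1.** *Suppose that $c'$ is positive and log-concave on $(0,\infty)$, and let $0\le L\le\infty$. For every optimal contest in $\mathcal C(B,L)$ there is a rank $k\in\{2,\ldots,n\}$ such that*

$$a_2=\cdots=a_{k-1}\qquad\text{and}\qquad a_{k+1}=\cdots=a_n=-L,$$

*where either block may be empty. In particular, if $L=\infty$, then $a_2=\cdots=a_{n-1}$.*

*Proof.* Call a rank $l\in\{2,\ldots,n-1\}$ *active* if $d_l>0$, and call $n$ active if $a_n>-L$. If no two active ranks differ by more than one, the conclusion holds with $k$ the largest active rank, or with $k=2$ if there is none.

Suppose instead that $i$ and $k\ge i+2$ are active, and let $j=i+1$. The contest is not flat, since $d_i>0$. By Lemma 6.1, the nonempty sublevel sets of $w$ are nested intervals, so their closures have a common point $x_0\in[0,p]$. Take $\delta$ from Lemma 6.2.

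Since $i$ and $k$ are active, there is $\varepsilon_0>0$ such that, for $0\le\varepsilon\le\varepsilon_0$, the polynomial $U+\varepsilon\delta$ comes from a contest with all rewards at least $-L$. Since $\delta(p)=\Delta(p)=0$, this contest has entry probability $p$ and payout $B$. Let $Q_\varepsilon$ be its value. We claim that

$$\liminf_{\varepsilon\downarrow0}\frac{Q_\varepsilon-Q_0}{\varepsilon}\ge n\int_0^pw\,\delta\,dx.\tag{11}$$

Indeed, $U+\varepsilon_0\delta\ge c_0$ on $[0,p]$, so $\delta\ge-(U-c_0)/\varepsilon_0$. Also, $(u-c_0)\varphi'(u)=(u-c_0)/h(u)$ is nondecreasing, because $h$ is concave and positive, and so it is bounded on bounded sets. By the mean value theorem, the quotients $(\varphi(U+\varepsilon\delta)-\varphi(U))/\varepsilon$ are uniformly bounded below for $\varepsilon\le\varepsilon_0/2$. Fatou's lemma gives (11). The same bound shows that $w\delta$ is bounded below.

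By Fubini's theorem,

$$\int_0^pw\,\delta\,dx=\int_0^\infty\Big(\int_{\{w>\lambda\}}\delta\,dx\Big)\,d\lambda.$$

The inner integral is zero if $\lambda<\inf w$ or $\lambda>\sup w$. For $\inf w<\lambda<\sup w$, the set $\{w\le\lambda\}$ is an interval with endpoints $x'\le x_0\le x''$, and the inner integral equals $\Delta(x')-\Delta(x'')\ge0$. At least one of these endpoints lies in $(0,p)$, and $w=\lambda$ there. Since $\Delta$ has finitely many zeros, the inner integral is positive for all but finitely many such $\lambda$. As $w$ is not constant, the right side of (11) is positive, contradicting optimality. $\square$

For each $k$, the theorem leaves at most three free rewards, tied by one budget constraint. The design problem is thus reduced to at most $n-1$ two-dimensional problems.

Exponential costs satisfy the hypotheses of both [7] and Theorem 6.1, so they let us compare the local and the global prescriptions. A small uniform tax improves on winner-take-all, but the optimum subsidizes every losing rank except one.

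**Corollary 6.1.** *Let $c(q)=c_0e^q$ and $n\ge3$. An optimal contest in $\mathcal C(B,\infty)$ exists, and every optimal contest satisfies*

$$a_1\ge a_2=\cdots=a_{n-1}>0>a_n.$$

*Proof.* Existence follows from Proposition 3.1, and the equalities from Theorem 6.1. By Corollary 5.1 with $L=0$, a small tax beats every contest with nonnegative rewards, so $a_n<0$.

Suppose that $a_2\le0$. Then $d_1>0$, and $U/y=\sum_ka_k\binom m{k-1}(x/(1-x))^{k-1}$ is strictly decreasing in $x$. Hence $w=y/U$ is strictly increasing. Let

$$\delta=F_m-F_m(p)-\beta\,\big(F_1-F_1(p)\big),$$

with $\beta>0$ chosen so that $\int_0^p\delta=0$. This function is strictly concave in $y$ and vanishes at $p$, so on $(0,p)$ it is first negative and then positive. Therefore $\int_0^pw\delta>0$, and $U+\varepsilon\delta$ is a better contest with the same payout for small $\varepsilon>0$. $\square$

**Necessity of the hypothesis.** Log-concavity of $c'$ does not depend on the entry cost. Our last result shows that it is exactly what is needed for the shape in Theorem 6.1 to be optimal regardless of the entry cost, the budget and the number of agents.

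**Theorem 6.2.** *Let $v$ be increasing and continuously differentiable on $[0,\infty)$, with $v(0)=0$ and $v(q)/q\to\infty$. Suppose that on $(0,\infty)$ it is three times continuously differentiable, with $v''>0$. The following are equivalent.*

1. *$v'$ is log-concave on $(0,\infty)$.*
2. *For all $c_0>0$, $B>0$ and $n$, some optimal contest in $\mathcal C(B,\infty)$ for the cost $c=c_0+v$ has $a_2=\cdots=a_{n-1}$.*

*Proof.* Proposition 3.1 and Theorem 6.1 show that the first statement implies the second. For the converse, choose $q_*>0$ with $(\ln v')''(q_*)>0$, and set

$$c_0=q_*v'(q_*)-v(q_*)>0,\qquad u_*=c(q_*).$$

Then $q_*$ is the unique minimizer of $c(q)/q$. Also $h''=\big((\ln c')''/c'\big)\circ\varphi$ is positive on an open interval $I\subset(c_0,\infty)$ containing $u_*$. Call a limit contest *best* if it has the largest value among limit contests with its budget. We proceed in three steps.

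1. *For small $B$, a best limit contest with $b_2=0$ takes all its values in $I$.* The function $g(u)=q_*u/u_*-\varphi(u)$ is convex and nonnegative, and vanishes only at $u_*$. So for each $\varepsilon>0$ there is $C_\varepsilon$ with $|u-u_*|\le\varepsilon+C_\varepsilon g(u)$ for all $u\ge c_0$.

   Every limit contest has value at most $q_*B/u_*-\int_0^\mu g(W)$, while $W\equiv u_*$ has value $q_*B/u_*-O(B^2)$. A best limit contest therefore has $\int_0^\mu g(W)=O(B^2)$, and
   $$\int_0^\mu|W-u_*|\le\varepsilon\mu+C_\varepsilon\,O(B^2).$$
   Together with $B\le\mu u_*+\int_0^\mu|W-u_*|$, this gives $B=O(\mu)$. Hence the average of $|W-u_*|$ over $[0,\mu]$ tends to $0$ with $B$. Since $W$ is affine in $e^{-\tau}$ and $\mu\le B/c_0\le1$, the maximum of $|W-u_*|$ is at most an absolute constant times this average. This proves the claim, and we fix such a $B$.

2. *No best limit contest has $b_2=0$.* Suppose one does. Put $y=e^{-\tau}$ and $w=y/h(W)$, and let $\lambda>0$ be the average of $w$ over $[0,\mu]$. Since $W(\mu)>c_0$, we may increase $b_1$ or $b_2$ slightly, adjusting $b_0$ to preserve the budget. The resulting derivatives of the value are
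   $$D_1=\int_0^\mu(w-\lambda)\,y\,d\tau,\qquad D_2=\int_0^\mu(w-\lambda)\,y(1-\ln y)\,d\tau,$$
   and both must be nonpositive. If $b_1=0$, then $w$ is a positive multiple of $y$ and $D_1>0$. So $b_1>0$. Then $b_1$ may also be decreased, which forces $D_1=0$.

   Thus $w-\lambda$ is orthogonal to every affine function of $y$. It has the sign of $y-\lambda h(b_0+b_1y)$, which is strictly concave in $y$ by step 1. Orthogonality forces at least two sign changes, so there are $y_1<y_2$ such that $w-\lambda$ is positive between them and negative outside. The strictly concave function $y(1-\ln y)$, minus its affine interpolant at $y_1$ and $y_2$, has the same signs. Hence $D_2>0$, a contradiction.

3. *For all large $n$, no optimal contest has $a_2=\cdots=a_{n-1}$.* Suppose that such optimal contests exist for infinitely many $n$. Each has the form (5) with $\sigma_n=1$ and $b_2=0$, for some $p$, $b_1$ and $J$ depending on $n$. By Lemma 3.2, the lower limit of their values is at least the value of every limit contest with budget $B$. In particular it is positive, so by (4), $\mu=np$ stays bounded away from $0$. The budget bounds $\mu$, $b_1$ and $J$ from above.

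   Along a subsequence these parameters converge. By bounded convergence, their limits define a limit contest with budget $B$ and $b_2=0$, whose value is the limit of the optimal values. It is therefore best, contradicting step 2. $\square$

For example, $v(q)=q+q^3$ and $q_*=1/2$ give the cost $c(q)=\frac14+q+q^3$. This cost is log-concave, since $c'^2-cc''=1-\frac32q+3q^4>0$. So the hypothesis of [7], which settles the problem for nonnegative rewards, does not by itself yield the shape of Theorem 6.1 once large penalties are allowed.

Three questions remain open. The condition in Theorem 5.1 is sufficient, and we do not have a necessary and sufficient condition for winner-take-all to be exactly optimal. We do not know whether the optimum in Theorem 6.1 is unique. And the constants in Theorem 4.2, unlike those in Theorem 4.1, are shown to be tight only as $n\to\infty$.
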